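\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\renewcommand{\S}{\Sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\title[The fate of a recessive allele]{The fate of a recessive allele in a Mendelian diploid model: complete phase diagram and exact recovery time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

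\begin{abstract}
We study the six-dimensional dynamical system with which Bovier, Coquille and Neukirch showed that a recessive allele $a$ can recover once a new dominant allele $B$ has invaded. Their theorem needs a large fertility, a small selective advantage and a restriction on a competition parameter $\eta$. We determine the outcome for all admissible parameters, including the critical ones. Two algebraic thresholds separate loss of $a$, convergence to the $aa$--$BB$ equilibrium, and permanent coexistence of all six genotypes. In the last regime the population need not converge. We also find the exact asymptotics of the recovery time, which correct the exponent stated earlier. For $\eta=0$ this time is at least exponential in the inverse of the initial amount of $a$.
\end{abstract}

\maketitle

\section{Introduction}

Selection acts slowly on a rare recessive allele, because most of its copies are hidden in heterozygotes. Its frequency decays like $1/t$ (see e.g.\ \cite{Nag}), so it may still be present when a later mutation changes the environment in its favour. We ask when it then returns, how long this takes, and what the population looks like afterwards.

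\subsection{Previous works}
Collet, M\'el\'eard and Metz \cite{CMM} derived the trait substitution sequence from an individual-based Mendelian model with co-dominant alleles. Neukirch and Bovier \cite{NB} proved that an unfit recessive allele survives in this model for a time at least polynomial in the carrying capacity.

Bovier, Coquille and Neukirch \cite{BCN} added a third allele and studied the large population limit; see also the recent account \cite{BK}. The parameters are a fertility $f$, a death rate $D$, a selective advantage $\D$, a competition rate $c$, and a reduction $\eta$ of the competition between $aA$ and $BB$. The system starts near the $AA$ equilibrium, with an amount $\e$ of $aA$ and a trace of $AB$. Theorem 3.1 of \cite{BCN} states that, if $\D$ is small, $f$ is large and $\eta<c/2$, it converges to a fixed point $p_{aB}$ at which $aa$ and $BB$ coexist. The time needed is stated to be of order $\e^{-1/(1+\eta\bar n_B-\D)}$, where $\bar n_B$ is the equilibrium size of $BB$. The amount of $a$ is stated to fall to order $\e^{1+\D/(1+\D)}$ if $\eta=0$, and to stay at least of order $\e$ if $\eta>4\D/\bar n_B$.

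The same paper shows by computer algebra that $p_{aB}$ is stable for $\eta<0.5936\,c$ as $f\to\infty$, and points out that stability is lost for large $\eta$. Coexistence of all six genotypes is observed there numerically and left unproved.

\subsection{Goal of the paper}
We remove all three hypotheses on the parameters and decide in every case which genotypes survive (Theorem \ref{thm-fate}). This gives a necessary and sufficient condition for convergence to $p_{aB}$, and proves the coexistence of six genotypes. We then compute the recovery time and the smallest amount of $a$ (Theorem \ref{thm-time}). The answers differ from the exponents quoted above. Finally, we show that coexistence cannot in general be strengthened to convergence (Theorem \ref{thm-osc}). All results concern the deterministic system, as does the main theorem of \cite{BCN}.

The division into four phases and the inequality $n_{aB}\le n_{AB}$ come from \cite{BCN}. Our main tool is a rescaling that turns the neighbourhoods of the degenerate fixed points into slow--fast systems. We treat these with the classical ideas of tracking an attracting branch \cite{Fen} and averaging over invariant measures \cite{AV}, and we use persistence theory \cite{HW,Zhao,MZ}.

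Section \ref{sec-model} recalls the model, Section \ref{sec-results} states the results, Section \ref{sec-proof} proves them, and Section \ref{sec-disc} says what remains open.

\medskip\noindent\textbf{Notation.} $C$ and $\gamma$ are large and small positive constants that may change from line to line. We write $\varphi\asymp\psi$ if $\gamma\le\varphi/\psi\le C$, and $\varphi\sim\psi$ if $\varphi/\psi\to1$. Derivatives of norms and maxima are upper Dini derivatives.

\section{Model setup}\label{sec-model}

The order of dominance is $a<A<B$. We abbreviate the densities by
\[
n=(n_{aa},n_{aA},n_{AA},n_{aB},n_{AB},n_{BB})=(x,y,z,u,v,w).
\]
The phenotypes $a,A,B$ have densities $x$, $Q=y+z$ and $R=u+v+w$. Phenotypes $a$ and $B$ neither mate nor compete, so the three phenotypes choose their partners in pools of sizes
\[
\S_3=x+Q,\qquad \S_6=x+Q+R,\qquad \S_5=Q+R,
\]
respectively. We assume only what is part of the definition of the model in \cite{BCN}:
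\begin{equation}\label{par}
0<\D<D,\qquad f>D+\D,\qquad 0\le\eta<c .
\end{equation}

\subsection{Birth rates}
Put $\alpha=z+y/2$, $\beta=w+(u+v)/2$ and $k=f/\S_5+f/\S_6$. After regrouping, the birth rates of \cite{BCN} are
\begin{equation}\label{birth}
\begin{aligned}
b_{aa}&=\frac{fx(x+y/2)}{\S_3}+\frac{fy(2x+y)}{4\S_6}+\frac{kyu}4+\frac{fu^2}{4\S_5},
& b_{aB}&=\frac{k\beta y}2+\frac{f\beta u}{\S_5},\\
b_{aA}&=\frac{fx\alpha}{\S_3}+\frac{f(x+y)\alpha}{\S_6}+\frac{k(yv+2\alpha u)}4+\frac{fuv}{2\S_5},\quad
& b_{AB}&=k\beta\alpha+\frac{f\beta v}{\S_5},\\
b_{AA}&=\frac{f\alpha^2}{\S_6}+\frac{k\alpha v}2+\frac{fv^2}{4\S_5},
& b_{BB}&=\frac{f\beta^2}{\S_5}.
\end{aligned}
\end{equation}

\subsection{Death rates and the dynamical system}
With $m=D-\D+c\S_5$, the large population limit is
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=b_{aa}-(D+\D+c\S_3)x,& \dot u&=b_{aB}-mu,\\
\dot y&=b_{aA}-(D+c\S_6-\eta w)y,\qquad& \dot v&=b_{AB}-mv,\\
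\dot z&=b_{AA}-(D+c\S_6)z,& \dot w&=b_{BB}-(m-\eta y)w.
\end{aligned}
\end{equation}
The monomorphic equilibrium sizes are $\bar n_a=(f-D-\D)/c$, $\bar n_A=(f-D)/c$ and $\bar n_B=(f-D+\D)/c$. The corresponding fixed points are called $p_a,p_A,p_B$, and $p_{aB}=(\bar n_a,0,0,0,0,\bar n_B)$.

\subsection{Initial condition}
Fix $C_0\ge3$. We allow any $n(0)\in\R_+^6$ with
\begin{equation}\label{init}
y=\e,\quad x\le C_0\e^2,\quad |z-\bar n_A|\le C_0\e,\quad \e^{C_0}\le v\le\e,\quad u\le\e v,\quad w\le v .
\end{equation}
This includes the initial conditions of \cite{BCN}, where $v=\e^3$ and $u=w=0$.

\section{Results}\label{sec-results}

Throughout we write
\[
N=\bar n_B,\quad d=D+\D,\quad g=f+\D,\quad g_\eta=g-\eta N,\quad \sigma=\eta N/g,\quad \bar\rho=\sqrt{\D/g}.
\]
One threshold is
\begin{equation}\label{etastar}
\eta_*=\frac{f-2D}{\bar n_B}\sqrt{\frac{(f-D)(2f-D)}{4(f-D)^2+f(f-D-\D)}}\,.
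\end{equation}
The other is defined by the polynomials
\begin{equation}\label{H}
\omega=\rho+\rho^2-2\sigma,\qquad
H(\rho,\sigma)=\bigl(2g\rho(\rho-\sigma)+f-2d\bigr)\omega+2(f-d)(1-\rho)\sigma .
\end{equation}
If $f\ge2d$, put $\eta_0=-\infty$. If $f<2d$, put $\eta_0=g\sigma_0/N$, where $\sigma_0$ is the largest $\sigma>0$ for which some $\rho\in(0,\bar\rho]$ satisfies $\omega>0$ and $H\le0$. Lemma \ref{lem-sign} shows that $\sigma_0$ exists.

\begin{theorem}\label{thm-fate}
Assume \eqref{par} and \eqref{init}, with $\e$ sufficiently small.
\begin{enumerate}
\item[(i)] If $\eta\le\eta_0$, then $n(t)\to p_B$.
\item[(ii)] If $\eta_0<\eta\le\eta_*$, then $n(t)\to p_{aB}$.
\item[(iii)] If $\eta>\max(\eta_0,\eta_*)$, then $\liminf_{t\to\infty}n_i(t)\ge\gamma$ for all six genotypes, with $\gamma>0$ independent of $\e$, and \eqref{sys} has a fixed point in $(0,\infty)^6$.
\end{enumerate}
Moreover, if $\eta_0\le\eta_*$, there is $\eta_{**}>\eta_*$, depending only on $f,D,\D,c$, such that for $\eta_*<\eta<\eta_{**}$ the solution converges to a fixed point in $(0,\infty)^6$.
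\end{theorem}

\begin{remark}
For $\eta=0$ the allele $a$ recovers if and only if $f\ge2(D+\D)$. As $f\to\infty$, $\eta_*\to c\sqrt{2/5}\approx0.632\,c$. The values $f=6$, $D=0.7$, $\D=0.1$, $c=1$ used in \cite{BCN} give $\eta_*\approx0.550$, in agreement with the six-type equilibrium seen there at $\eta=0.56$.
\end{remark}

Let $M_a=x+(y+u)/2$ be the amount of allele $a$, and set
\[
T_\delta=\inf\{t:n_{aa}(t)\ge\delta\},\qquad \underline M=\min_{0\le t\le T_\delta}M_a(t),\qquad
\lambda=\frac{f\eta\bar n_B}{\D(f+\D-\eta\bar n_B)} .
\]

\begin{theorem}\label{thm-time}
Assume \eqref{par}, \eqref{init} and $\eta>\eta_0$. Fix a sufficiently small $\delta>0$ and let $\e\to0$.
\begin{enumerate}
\item If $\eta>0$, there is $C_*\in(0,\infty)$, depending only on $f,D,\D,c,\eta$, such that
\[
T_\delta\sim C_*\,\e^{-1/\lambda},\qquad \underline M\asymp\e^{\max(1,1/\lambda)} .
\]
In particular, $\underline M\asymp\e$ if and only if $\eta\ge\D/\bar n_B$.
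\item If $\eta=0$, then
\begin{equation}\label{exptime}
\log T_\delta\sim\log\frac1{\underline M}\sim
\begin{cases}
\dfrac{4\bar n_A\D(D+\D)}{f(f-2D-2\D)}\,\e^{-1},& f>2(D+\D),\\[3mm]
\dfrac{4\bar n_A^3\D}{3(f+\D)}\,\e^{-3},& f=2(D+\D).
\end{cases}
\end{equation}
\end{enumerate}
If $\eta\le\eta_*$, any given neighbourhood of $p_{aB}$ is reached by time $T_\delta+O(1)$, and $\underline M$ is the minimum of $M_a$ over all $t\ge0$.
\end{theorem}

\begin{remark}
We have $\lambda=1+\frac{g}{\D g_\eta}(\eta\bar n_B-\D)$. The estimate of the second phase in \cite{BCN} determines the exponent only up to a constant factor in front of $\eta\bar n_B-\D$, and this factor is then taken to be $1$. Its true value is $g/(\D g_\eta)$, which makes $\lambda$ vanish at $\eta=0$.
\end{remark}

\begin{theorem}\label{thm-osc}
There are parameters in case {\rm(iii)} for which \eqref{sys} has exactly one fixed point in $(0,\infty)^6$, and this point is linearly unstable. For these parameters $n(t)$ has no limit, for Lebesgue-almost every initial condition that satisfies \eqref{init} with some small $\e$.
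\end{theorem}

\subsection{Heuristics of the proof}
Linearisation does not reveal the thresholds: the field is not differentiable at $p_B$, and it has a double zero eigenvalue at $p_{aB}$. The decisive quantity is the ratio $\rho=n_{aB}/n_{AB}$.

\smallskip\noindent\textbf{Phase 1.} The allele $B$ invades while $\rho$ stays at most of order $\e$.

\noindent\textbf{Phase 2.} Near $p_B$ the genotypes $aa,aA,AA$ are of order at most $n_{AB}^2$ and adjust quickly. On a slow time scale $\log\rho$ then has an explicit growth rate $G(\rho)$. If $\eta=0$, the alleles $a$ and $A$ are equivalent to first order, so $G(0)=0$. This is the source of \eqref{exptime}.

\noindent\textbf{Phase 3.} The difference $n_{AB}-n_{aB}$ grows precisely when $\rho>\bar\rho$. Unless a zero of $G$ stops $\rho$ before it passes this value, the solution leaves $p_B$.

\noindent\textbf{Phase 4.} Near $p_{aB}$ the ratio $\rho$ settles at a value that decides whether the allele $A$ decays or grows.

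\section{Proof}\label{sec-proof}

\subsection{Preliminaries}
By \eqref{par},
\begin{equation}\label{ineq}
g_\eta>D>d/2,\qquad f>d>2\D,\qquad g_\eta+f/2-d>0,\qquad \bar\rho^2<1/3 .
\end{equation}
Each numerator in \eqref{birth} is a quadratic form in the summands of its denominator, so the field is locally Lipschitz on $\R^6_+$. Put
\[
q=\frac v{2N},\quad \rho=\frac uv,\quad \xi=\frac x{\S_3},\quad r=1-\frac\alpha{\S_3},\quad M_A=\alpha+\frac v2,\quad \Pi=\frac{v-u}\beta .
\]
Since $m=f+c(\S_5-N)$, we have
\begin{equation}\label{uv}
\dot u=\tfrac12k\beta y+\ell u,\qquad \dot v=k\beta\alpha+\ell v,\qquad \ell=-c(\S_5-N)-f\,\frac{Q+(u+v)/2}{\S_5}.
\end{equation}
The birth rates sum to $f\S_6$, whence $f-d-c\S_6\le\dot\S_6/\S_6\le f-c\S_6/6$. Together with \eqref{uv}, this shows that the compact convex set
\[
\cX=\{n\in\R_+^6:\ u\le v,\ \bar n_a/2\le\S_6\le6f/c\}
\]
is forward invariant. Let $\cX_0=\{n\in\cX:M_a,M_A,\beta>0\}$. It contains \eqref{init} for small $\e$. By \eqref{birth}, solutions starting in $\cX_0$ have six positive coordinates for $t>0$. We call such points and solutions \emph{positive}.

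Counting the alleles that each phenotype transmits as either parent gives
\begin{equation}\label{alleles}
\dot M_a=s_ax+(s_A+\eta w)\frac y2+s_B\frac u2,\qquad
\dot M_A=s_A\alpha+\eta w\frac y2+s_B\frac v2,\qquad
\dot\beta=s_B\beta+\eta wy,
\end{equation}
where
\begin{equation}\label{s}
s_B=f-m-\frac{fQx}{2\S_5\S_6},\quad s_A=s_B-\D+\xi\Bigl(\frac f2-c\S_3\Bigr),\quad s_a=s_A-\D-\frac R{\S_5}\Bigl(\frac f2-c\S_5\Bigr).
\end{equation}
From \eqref{uv} and \eqref{alleles} we get
\begin{equation}\label{rhoPi}
\dot\rho=\frac{k\beta}v\Bigl(\frac y2-\rho\alpha\Bigr),\qquad
\frac{\dot\Pi}\Pi=\frac{k\beta z}{v-u}-\frac{kQ}2-\frac{f(u+v)}{2\S_5}-\frac{\eta wy}\beta .
\end{equation}
Since $b_{aa}=fx+O(Q+u^2/\S_5)$, we also have
\begin{equation}\label{S5}
\dot\S_5=-c\S_5(\S_5-N)+O(Q+u^2/\S_5).
\end{equation}

\begin{lemma}\label{lem-boundary}
The set $\cX\setminus\cX_0$ is forward invariant, and each orbit in it converges to $p_a$, $p_A$, $p_B$ or $p_{aB}$. Its non-constant complete orbits lead from $p_a$ to $p_A$, from $p_A$ to $p_B$, or from $p_a$ or $p_B$ to $p_{aB}$.
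\end{lemma}
\begin{proof}
The three faces are invariant by \eqref{alleles}. On $\{M_A=0\}$ we have $u=0$, and $x,w$ solve independent logistic equations. On $\{M_a=0\}$ the logarithmic derivative of $\beta/\S_6$ is $\D z/\S_6$. On $\{\beta=0\}$ that of $\alpha/\S_6$ is $\D x/\S_6$. These frequencies increase strictly unless they equal $0$ or $1$. Limit sets in these two faces therefore lie on a coordinate axis, where the dynamics is logistic.
\end{proof}

\begin{lemma}\label{lem-fixed}
A positive point is a fixed point if and only if $y=2\rho\alpha$ and
\begin{gather}
s_B=-2\eta w\rho\alpha/\beta,\qquad s_A=-\eta w\rho(1-v/\beta),\qquad s_ax=-\eta w\rho(1-\rho)\alpha,\label{F1}\\
b_{AA}=(D+c\S_6)(1-\rho)\alpha,\qquad f(1+\S_3/\S_6)\,\xi=2\rho\bigl((D+c\S_6)\rho-\eta w\bigr).\label{F2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{rhoPi}, $y=2\rho\alpha$ means $\dot u=\rho\dot v$. It implies $z=(1-\rho)\alpha$ and $b_{aA}=f(1+\S_3/\S_6)\xi\alpha+2\rho b_{AA}$. The five equations then say, one after the other, that $\dot\beta,\dot M_A,\dot M_a,\dot z,\dot y$ vanish.
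\end{proof}

\subsection{The rescaled system near $p_B$}
Define $U=(X,Y,Z,S)$ by
\[
(x,y,z)=fNq^2\,(\rho^2X,\rho Y,Z),\qquad \S_5=N+qS .
\]
Then $r=(\rho^2X+\rho Y/2)/(\rho^2X+\rho Y+Z)$, and \eqref{sys} becomes
\begin{equation}\label{blow}
\dot q=q^2\cL,\qquad \dot\rho=q\rho\,\cG,\qquad \dot U=\cF .
\end{equation}
Here $\cL,\cG,\cF$ are rational functions of $(q,\rho,U)$, regular wherever $q,\rho,X,Y\ge0$ and $Z,\S_5>0$. We have $\cG=\frac14fk\beta\bigl((1-\rho)Y-2Z\bigr)$. At $q=0$, where $k\beta=2f$,
\begin{equation}\label{frozen}
\begin{aligned}
\cF&=\bigl(1+(fr-d)X,\ \ 2+f\rho(1-r)X-g_\eta Y,\ \ 1-gZ,\ \ -cNS\bigr),\\
\cG&=\tfrac{f^2}2\bigl((1-\rho)Y-2Z\bigr),\qquad \cL=\tfrac{f^2}2(\rho Y+2Z)-f(1+\rho)-cS .
\end{aligned}
\end{equation}
We call \eqref{blow} with $q=0$ the \emph{frozen system}; in it $\rho$ is constant. Its equilibria have $Z=1/g$ and $S=0$. For $\rho<1$ they therefore satisfy
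\begin{equation}\label{LG}
\cL-\frac\rho{1-\rho}\,\cG=f\,\frac{\rho^2-\bar\rho^2}{1-\rho}.
\end{equation}

\begin{lemma}\label{lem-frozen}
There is $\rho_f>0$ such that the frozen system has two equilibria $U_\pm(\rho)$, with $X_-<X_+$ and $Y_-<Y_+$, if $0<\rho<\rho_f$, one if $\rho=\rho_f$, and none if $\rho>\rho_f$. The branch $U_-$ is analytic and linearly stable on $[0,\rho_f)$, and $U_-(0)=(1/d,2/g_\eta,1/g,0)$. Every compactly supported invariant probability measure of the frozen system is carried by equilibria.
\end{lemma}
\begin{proof}
Set $Z=1/g$, $S=0$. The equation $\rho\cF_1+\cF_2=0$ reads
\[
Y=Y(X):=\bigl(2+\rho+(f-d)\rho X\bigr)/g_\eta .
\]
On this line $(\rho^2X+\rho Y+Z)\cF_1=P(X):=a_2X^2+a_1X+a_0$, where
\[
a_2=\frac{(f-d)(g_\eta+\frac f2-d)\rho^2}{g_\eta},\quad
a_1=\frac{(g_\eta+\frac{3f}2-2d)\rho^2+(f-2d)\rho}{g_\eta}-\frac dg,\quad
a_0=\frac{\rho(2+\rho)}{g_\eta}+\frac1g .
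\]
By \eqref{ineq}, $a_2>0$ for $\rho>0$, and $(a_1+2\sqrt{a_0a_2})/\rho$ increases from $-\infty$ to $\infty$ with positive derivative. Let $\rho_f$ be its zero. Then $P$ has the stated number of positive roots, and $X_-=2a_0/(-a_1+\sqrt{a_1^2-4a_0a_2})$. The discriminant has a simple zero at $\rho_f$, so
\begin{equation}\label{sqrt}
X_-(\rho_f)-X_-(\rho)\asymp\sqrt{\rho_f-\rho}\qquad\text{as }\rho\uparrow\rho_f .
\end{equation}
The divergence of $(\cF_1,\cF_2)$ in $(X,Y)$ is $fr-d+f\xi/2-g_\eta$. Since $\xi\le r$,
\[
X^{3/2}\operatorname{div}\bigl(X^{-3/2}(\cF_1,\cF_2)\bigr)=-\frac3{2X}-\frac f2(r-\xi)+\frac d2-g_\eta<0 .
\]
At an equilibrium this is the trace of the planar Jacobian. The determinant is $-g_\eta P'(X)/(\rho^2X+\rho Y+Z)$, which is positive at $X_-$. Hence $U_-$ is stable. Dulac's criterion excludes periodic orbits. Recurrent points lie in $\{Z=1/g,S=0\}$, so they are equilibria by the Poincar\'e--Bendixson theorem. Poincar\'e's recurrence theorem gives the last claim.
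\end{proof}

Let $G(\rho)$ and $L(\rho)$ be the values of $\cG$ and $\cL$ at $(0,\rho,U_-(\rho))$, for $0\le\rho\le\rho_f$. Then
\begin{equation}\label{G0}
L(0)=-f\D/g,\qquad G(0)=-\lambda L(0).
\end{equation}

\begin{lemma}\label{lem-sign}
The number $\sigma_0$ exists if $f<2d$. Moreover:
\begin{enumerate}
\item If $\eta=0$, then $G(\rho)\sim\frac{f^2}{2dg}\,\rho\,(f-2d+2g\rho^2)$ as $\rho\to0$.
\item Let $\eta>0$. Then $G$ has a zero in $(0,\bar\rho]$ if and only if $\eta\le\eta_0$. The first zero $\rho_1$ of $G$, if there is one, satisfies $\rho_1<\min(1,\rho_f)$. If $\rho_1\le\bar\rho$, then $\partial_\eta G(\rho_1)>0$.
\item If $f\ge2d$, or if $\eta>\eta_0$ and $\eta N\bar\rho<f/2-D$, then $\rho_f<1$ and $G>0$ on $(0,\rho_f]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $G<0$ wherever $\rho\ge1$. For $0<\rho<1$ let $X_c=\omega/((f-d)\rho(1-\rho))$, so that $Y(X_c)=2/(g(1-\rho))$. Substitution gives
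\begin{equation}\label{GH}
G=\frac{f^2(f-d)\rho(1-\rho)}{2g_\eta}(X_--X_c),\qquad P(X_c)=\frac{H(\rho,\sigma)}{g(f-d)\rho(1-\rho)^2}.
\end{equation}
At a positive zero of $G$ we thus have $H=0$ and $\omega>0$, and hence $\sigma<\rho$. Conversely, if $\omega>0$ and $H\le0$, then $P$ has a root in $(0,X_c]$, so $\rho\le\rho_f$ and $G(\rho)\le0$. Since $P(X_c)=a_2(X_--X_c)(X_+-X_c)$, near a zero with $0<\rho<\rho_f$ the function $G$ is $H$ times a smooth positive function of $(\rho,\sigma)$.

(1) Here $H=\rho(1+\rho)(f-2d+2g\rho^2)$ and $a_2(X_+-X_c)\to d/g$. Insert this in \eqref{GH}.

(2) If $f\ge2d$, then $H>0$ whenever $\omega>0$ and $0<\rho<1$, so $G$ has no positive zero. Let $f<2d$. For $\sigma,\omega>0$ put $J=\omega/(\sigma(1-\rho))$. Then
\[
\sigma=\frac{\rho(1+\rho)}{2+J(1-\rho)},\qquad
\frac{H}{\sigma(1-\rho)}=2(f-d)-J(2d-f)+\frac{2gJ(1+J)\rho^2(1-\rho)}{2+J(1-\rho)} .
\]
For fixed $J>0$ both expressions have positive $\rho$-derivative on $(0,\bar\rho]$, because $\bar\rho<2/3$. The second is negative for large $J$ and small $\rho$. So the values of $\sigma$ in the definition of $\sigma_0$ form a bounded interval with left end $0$. It contains its right end, since $H>0$ where $\omega=0<\sigma$. As $G(0)>0$, this proves the equivalence.

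If $\rho_f<1$ and $G(\rho_f)=0$, then $G<0$ just below $\rho_f$ by \eqref{sqrt} and \eqref{GH}. Hence $\rho_1<\rho_f$, and $\partial_\rho H\le0$ at $\rho_1$. If $\rho_1\le\bar\rho$, the derivative of $H$ along the level curve of $J$ is positive there. This forces $\partial_\sigma H>0$.

(3) The case $f\ge2d$ follows from the first sentence in the proof of (2), which also holds for $\eta=0$, together with (1) and \eqref{G0}. In the other case a zero would have $\rho>\bar\rho$, and $H=0$ would give
\[
d-f/2>g\rho(\rho-\sigma)\ge g\bar\rho(\bar\rho-\sigma)=\D-\eta N\bar\rho,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Phase 1: Invasion of $B$}

\begin{proposition}\label{phase1}
There are times $t_\e\asymp\log(1/\e)$ and functions $\hat q>0$, $\hat\rho>0$, $\hat U$, the functions depending only on the parameters, such that
\[
(q,\rho/\e,U)(t_\e+s)\to(\hat q,\hat\rho,\hat U)(s)\qquad\text{as }\e\to0,
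\]
locally uniformly in $s$. For fixed $s$ we have $M_a\asymp\e$ and $x=O(\e^2)$ on $[0,t_\e+s]$. As $s\to\infty$, $\hat q\to0$ and $\hat U\to U_-(0)$. If $\eta=0$, then $\hat\rho\equiv1/(2\bar n_A)$.
\end{proposition}
\begin{proof}
Let $\theta=y/(2\alpha)$, so that $2\alpha\dot\theta=(1-\theta)\dot y-2\theta\dot z$. Where $z$ is bounded below, \eqref{sys} gives
\begin{equation}\label{theta}
\begin{gathered}
\dot\theta=k_1(\rho-\theta)+\eta w\theta+O(x+\theta^2+\rho^2),\qquad \dot\rho=k_2(\theta-\rho),\\
\dot x\le-dx+C(x^2+\theta^2+\rho^2),
\end{gathered}
\end{equation}
with $k_1=kv/4+fv^2/(4\alpha\S_5)\le C\beta$ and $k_2=k\beta\alpha/v\ge\gamma$.

\emph{Step 1: bounds.} Fix a small $\beta_0$ and let $t_\e$ be the first time at which $\beta=\beta_0$. Consider times before $t_\e$ and before $x+\theta^2+\rho^2$ reaches $\e^{3/2}$. Since $\dot\S_6=\S_6(f-D-c\S_6)+O(x+\beta)$, the solution is within $C\beta_0$ of $p_A$. Hence $\D/2\le\dot\beta/\beta\le2\D$ by \eqref{alleles}. The elapsed time is thus $O(\log(1/\e))$, and $\int_0^t(k_1+w)\le C\beta(t)$.

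By \eqref{theta}, the derivative of $\max(\theta,\rho)$ is at most $\eta w\max(\theta,\rho)+C\e^{3/2}$. So $\theta,\rho\le C\e$, and then $x\le C\e^2$. The level $\e^{3/2}$ is therefore not reached, $t_\e\asymp\log(1/\e)$, and
\begin{equation}\label{theta0}
|\theta(t)/\e-1/(2\bar n_A)|\le C\beta(t)+o(1),\qquad t\le t_\e .
\end{equation}

\emph{Step 2: the limit $\e\to0$.} Any limit point of $n(t_\e+\cdot)$ is a complete solution in $\{M_a=0\}$ that has $\beta(0)=\beta_0$ and tends to $p_A$ at $-\infty$. In this face $p_A$ has the eigenvalues $\D$, $-(f-D)$, $-(f-\D)$. Its unstable manifold is a curve, so the limit is unique. From here on $z,v,w,\beta,\dots$ refer to this limit, which tends to $p_B$ by Lemma \ref{lem-boundary}.

By Gronwall's lemma the bounds of Step 1 extend to $[0,t_\e+s]$, with constants depending on $s$. A limit point $(\hat\theta,\hat\rho,\hat x)$ of $(\theta/\e,\rho/\e,x/\e^2)(t_\e+\cdot)$ is bounded near $-\infty$ and solves
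\[
\dot{\hat\theta}=k_1(\hat\rho-\hat\theta)+\eta w\hat\theta,\qquad \dot{\hat\rho}=k_2(\hat\theta-\hat\rho),\qquad
\dot{\hat x}=\frac f{\S_6}\Bigl(\hat\theta z+\frac{\hat\rho v}2\Bigr)^2-(d+cz)\hat x .
\]
By \eqref{theta0}, $\hat\theta(-\infty)=1/(2\bar n_A)$. This determines the solution. Indeed, for the difference $(\theta',\rho')$ of two solutions, the suprema over $(-\infty,t]$ satisfy $\sup|\rho'|\le\sup|\theta'|\le C\beta(t)\sup|\theta'|$. The system is cooperative, so $\hat\theta,\hat\rho>0$. If $\eta=0$, both are constant.

\emph{Step 3: the limit $s\to\infty$.} In the face $\{M_a=0\}$ the ratio $\zeta=z/M_A$ satisfies $\dot\zeta=fM_A/\S_6-f\zeta-\D\zeta(1-\zeta)$. Hence $z/v\to0$, and $\dot v/v\to0$ by \eqref{uv}. Omitting hats, we obtain
\begin{align*}
\dot Z&=1+o(1)-(g+o(1))Z,& \dot Y&=2+o(1)-\bigl(g_\eta+o(1)+\tfrac14fk\beta qY\bigr)Y .
\end{align*}
So $Z\to1/g$; also $Y$ is bounded, and therefore $Y\to2/g_\eta$. It follows that $\dot X=1+o(1)-(d+o(1))X$ and $\dot S=o(1)-(cN+o(1))S$, which completes the proof.
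\end{proof}

\subsection{Phase 2: Slow motion near $p_B$}
Fix $\rho_2<\min(1,\rho_f)$. For $\rho\in[0,\rho_2]$ let $\|\cdot\|$ be a quadratic Lyapunov norm for the frozen Jacobian at $U_-(\rho)$, depending smoothly on $\rho$. While $\rho\le\rho_2$ and both $q$ and $\nu=\|U-U_-(\rho)\|$ are small, \eqref{blow} gives $\dot\nu\le-2\gamma\nu+Cq$. Hence
\[
\frac{\dd}{\dd t}\frac\nu q\le-\gamma\frac\nu q+C .
\]
Apply this first to the solution $(\hat q,0,\hat U)$ of \eqref{blow}, and then to our solution from time $t_0=t_\e+s$ on. We always choose $s$ large first and $\e$ small afterwards. Then $q_0=q(t_0)$ is small, and $\nu\le Cq$ for as long as $\rho\le\rho_2$ and $q$ stays below a fixed constant. In the slow time $\tau=\int_{t_0}^tq$ this yields
\begin{equation}\label{slow}
\frac{\dd\log\rho}{\dd\tau}=G(\rho)+O(q),\quad \frac{\dd\log q}{\dd\tau}=L(\rho)+O(q),\quad
\frac{\dd\log\Pi}{\dd\tau}=f\,\frac{\rho^2-\bar\rho^2}{1-\rho}+O(q),
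\end{equation}
with constants independent of $s$ and $\e$. Moreover $\Pi\asymp q$ and $M_a\asymp\rho q$. In each application below we find $q\le Cq_0$, so the restriction on $q$ is never violated.

\begin{proof}[Proof of Theorem \ref{thm-fate}{\rm(i)}]
By Lemma \ref{lem-sign} there are two cases.

\emph{Case 1: $\eta=0$ and $f<2d$, or $\eta>0$ and $\rho_1<\bar\rho$.} If $G$ is negative somewhere in $(0,\min(\bar\rho,\rho_f))$, let $\rho_2$ be such a point. Otherwise let $\rho_2=\rho_1$, which is then a multiple zero. In both situations $G(\rho)\le C(\rho_2-\rho)^2$ on $[0,\rho_2]$. While $\rho\le\rho_2$ we have $\dd\Pi/\dd\tau\le-\gamma q$, so $q\le Cq_0$. Whenever $\rho+A_0\Pi=\rho_2$,
\[
\frac{\dd}{\dd\tau}(\rho+A_0\Pi)\le CA_0^2q^2+Cq-\gamma A_0q<0,
\]
if the constant $A_0$ is large and then $q_0$ is small. Thus $\rho<\rho_2$ forever and $\dot\Pi\le-\gamma\Pi^2$. Hence $q\to0$ with $U$ bounded, which means $n\to p_B$.

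\emph{Case 2: $\eta>0$ and $\rho_1=\bar\rho$.} Now $G(\bar\rho)=L(\bar\rho)=0$ by \eqref{LG}, and we need the terms of order $q$ in \eqref{slow}. Take $\rho_2=\bar\rho$ and $\chi=\bar\rho-\rho$. Let $U_1(q,\rho)=U_-(\rho)+O(q)$ solve $\cF=0$. While $\chi\ge0$ we have $|\dot q|+|\dot\rho|\le Cq(\chi+q)$, and the logarithmic derivative of $q(\chi+q)$ is $O(q)$. The argument used for $\nu$ therefore gives
\begin{equation}\label{fine}
\|U-U_1(q,\rho)\|\le Cq(\chi+q).
\end{equation}

We evaluate the field at the point $(q,\bar\rho,U_1(q,\bar\rho))$. There $\cF=0$ and $\cG,\cL,S=O(q)$. Consequently $\dot x,\dot y,\dot z=O(q^4)$, $\S_5=N+O(q^2)$ and $y=2\bar\rho\alpha+O(q^3)$. With $j=fNq^2+2fq\alpha$, the equations for $x,y,z$ state that
\[
\bar\rho^2j+(fr-d)x,\qquad 2\bar\rho j+f(1-r)x-(g-\eta w)y,\qquad j-gz
\]
are all $O(q^4)$. So $(x/(\bar\rho^2j),y/(\bar\rho j),z/j,0)$ is within $O(q^2)$ of the equilibrium $U_-(\bar\rho)$ that belongs to the parameter $\eta w/N=\eta(1-2(1+\bar\rho)q)+O(q^2)$. By Lemma \ref{lem-sign}(2), $\cG=-bq+O(q^2)$ with $b>0$.

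Since $f/g=1-\bar\rho^2$, we also have $\alpha=(1+\bar\rho)Nq^2+O(q^3)$. Writing $q'=(1+\bar\rho)q$, we find
\[
z=(1-\bar\rho^2)Nq^2(1+2q')+O(q^4),\qquad k\beta=2f(1-q')+O(q^2),\qquad Q=Nq'^2+O(q^3).
\]
Then \eqref{rhoPi} gives
\[
\dot\Pi/\Pi=fq'(1+q')-fq'^2-fq'-\eta y+O(q^3)=-2\eta N\bar\rho(1+\bar\rho)q^2+O(q^3).
\]

The functions $\cG$ and $\dot\Pi/(q\Pi)$ are smooth in $(q,\rho,U)$. By \eqref{fine}, our solution therefore satisfies
\[
\frac{\dd\log\rho}{\dd\tau}=G(\rho)-bq+O\bigl(q(\chi+q)\bigr),\qquad \frac{\dd\log\Pi}{\dd\tau}\le-\gamma(\chi+q)
\]
while $\chi\ge0$. The first expression is negative at $\chi=0$, so $\rho<\bar\rho$ forever. The second gives $\dot\Pi\le-\gamma\Pi^3$, and again $n\to p_B$.
\end{proof}

Now let $\eta>\eta_0$. By Lemma \ref{lem-sign}, exactly one of the following holds.
\begin{enumerate}
\item[(F)] $G>0$ on $(0,\rho_f]$ and $\rho_f<1$. We put $\rho_\dagger=\rho_f$.
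\item[(Z)] $\eta>0$, and $G$ has a first zero $\rho_1\in(\bar\rho,\min(1,\rho_f))$. We put $\rho_\dagger=\rho_1$.
\end{enumerate}
For $\eta>0$ and $0<\rho<\rho_\dagger$ define
\[
\Phi(\rho)=\rho^{-1/\lambda}\exp\int_0^\rho\Bigl(\frac{L(\varrho)}{G(\varrho)}+\frac1\lambda\Bigr)\frac{\dd\varrho}\varrho .
\]
The integral converges by \eqref{G0}.

\begin{proposition}\label{phase2}
Let $\eta>\eta_0$ and $0<\rho_2<\rho_\dagger$. For small $\e$, $\rho$ reaches $\rho_2$ at a first time $t_2<T_\delta$. Put $q_2=q(t_2)$ and $M_2=\min_{[0,t_2]}M_a$. If $\eta>0$, there is $C_\infty>0$, depending only on the parameters, such that
\[
q_2\sim C_\infty\Phi(\rho_2)\,\e^{1/\lambda},\qquad t_2\sim\frac{\e^{-1/\lambda}}{C_\infty}\int_0^{\rho_2}\frac{\dd\rho}{\rho\, G(\rho)\Phi(\rho)},\qquad M_2\asymp\e^{\max(1,1/\lambda)} .
\]
If $\eta=0$, then $\log t_2$, $\log(1/q_2)$ and $\log(1/M_2)$ are asymptotic to the right-hand side of \eqref{exptime}.
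\end{proposition}
\begin{proof}
Choose $\rho_0\in(0,\rho_2)$ with $L<0$ on $[0,\rho_0]$. By \eqref{slow}, $q$ decays exponentially in $\tau$ until $\rho=\rho_0$. After that $\rho$ increases to $\rho_2$ in bounded slow time. Up to $t_2$ we thus have $q\le Cq_0e^{-\gamma\tau}$ and $\int q\,\dd\tau\le Cq_0$. In particular $x\le Cq_0^2<\delta$.

Let $\eta>0$. Then $\dd\log\rho/\dd\tau\ge\gamma$ throughout. The $\tau$-derivative of $\log(q/\Phi(\rho))$ is $O(q)$, so this quantity changes by $O(q_0)$. For the same reason $\hat q\hat\rho^{1/\lambda}$ has a limit $C_\infty\in(0,\infty)$ as $s\to\infty$. Proposition \ref{phase1} gives
\[
q=C_\infty\e^{1/\lambda}\Phi(\rho)\bigl(1+O(q_0)+o(1)\bigr)\qquad\text{on }[t_0,t_2].
\]
Insert this in $\dd t=\dd\rho/(q\rho(G+O(q)))$, and let $\e\to0$ and then $s\to\infty$. This gives the asymptotics of $q_2$ and $t_2$. Finally $M_a\asymp\e^{1/\lambda}\rho^{1-1/\lambda}$, where $\rho$ runs from order $\e$ to $\rho_2$. This gives $M_2$.

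Let $\eta=0$. By Lemma \ref{lem-sign}(1), $G\sim G_p\rho^p$, where $p=1$ and $G_1=f^2(f-2d)/(2dg)$ if $f>2d$, while $p=3$ and $G_3=2f$ if $f=2d$. Let $E(\tau)=O(q_0)$ be the integral of the error term in the first equation of \eqref{slow}. For $\rho\le\rho_0$ the function $\varrho=\rho e^{-E}$ solves $\dd\varrho/\dd\tau=G_p\varrho^{p+1}(1+O(\rho_0+q_0))$. Hence $\rho_0$ is reached at slow time
\[
\tau_0=\frac{(2\bar n_A/\e)^p}{pG_p}\bigl(1+O(\rho_0+q_0)+o(1)\bigr).
\]
Up to a factor of the same form, $\log(1/q_2)=f\D\tau_0/g$. Moreover $t_2-t_0=\int\dd\tau/q\asymp1/q_2$ and $\gamma\e q_2\le M_2\le Cq_2$. Let $\e\to0$, $s\to\infty$ and $\rho_0\to0$, in this order.
\end{proof}

\subsection{Phase 3: Departure from $p_B$}
We keep $\eta>\eta_0$. Let $\cN$ be the ball of radius $\delta_0$ about $p_B$. We consider arbitrary positive solutions in $\cX$, for as long as they stay in $\cN$. The constants do not depend on $\delta_0$, which will be decreased finitely many times. Put $W=\S_3/q^2$.

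\begin{lemma}\label{lem-escape}
There are $C_1,V_0>0$ such that, with $V=(\alpha+C_1q^2)/x$ and $\cE=\{V\le V_0\}$:
\begin{enumerate}
\item In $\cE$ we have $\dot V\le-\gamma V$ and $\gamma x\le\dot x\le Cx$.
\item Let $W_1$ be large. A solution cannot stay in $\{W>W_1\}\setminus\cE$ forever. There is $W_2$ such that, once $W\le W_1$, it satisfies $W\le W_2$ until it enters $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
From \eqref{sys} and \eqref{uv} we read off
\begin{gather*}
\dot x\ge(f-d-f\alpha/\S_3-C\delta_0)x,\qquad -C\delta_0q\le\dot q\le C\alpha+C\delta_0q,\\
\dot\alpha\le\tfrac f2\xi\alpha-\tfrac12g_\eta y-gz+C\delta_0\alpha+Cq^2,\qquad \dot\S_3\le(f\xi-D+C\delta_0)\S_3+Cq^2 .
\end{gather*}
Let $\varphi=\alpha/x$, $\psi=q^2/x$ and $\zeta=z/\alpha\in[0,1]$. Since $\alpha/\S_3\le(1-\xi+\zeta)/2$,
\[
\dot\varphi/\varphi\le-(1-\zeta)(g_\eta+f/2-d)-\zeta(g-d)+C\delta_0+Cq^2/\alpha .
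\]
By \eqref{ineq}, therefore,
\[
\dot\varphi\le-\gamma\varphi+C_2\psi,\qquad \dot\psi\le C\delta_0\varphi+\bigl(f\min(\varphi,1)-(f-d)+C\delta_0\bigr)\psi .
\]
Take $C_1=4C_2/(f-d)$ and $V_0=(f-d)/(4f)$. For small $\delta_0$ this gives (1); the bound $\dot x\le Cx$ is immediate from \eqref{birth}.

Outside $\cE$ we have $\S_3\le x+2\alpha\le C(\alpha+q^2)$. If also $W\ge W_1$, then $\psi\le C\varphi/W_1$, and again $\dot V\le-\gamma V$. This proves the first claim of (2). For $W\ge W_1$ we further have $\dot W\le(f\xi-D/2)W$ and $\xi\le2/V$. During an excursion above $W_1$, $W$ can thus increase only while $V_0<V<4f/D$. This lasts a bounded time, in which $\dot W\le fW$.
\end{proof}

While $W\le W_2$ we have $\dot q/q=O(\delta_0)$, and
\[
\dot Z=1-gZ+O(\delta_0),\qquad \dot S=-cNS+O(\delta_0)(1+|S|).
\]
Since $Y=2y/(fqu)$ and $b_{aA}\ge fuv/(2\S_5)$, we also have $\dot Y\ge2-g_\eta Y-C\delta_0$ whenever $Y\le2/g_\eta$. Given a small $\delta_1$, and for $\delta_0$ small enough, the conditions
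\begin{equation}\label{K}
|Z-1/g|\le\delta_1,\qquad |S|\le\delta_1,\qquad Y\ge2/g_\eta-\delta_1
\end{equation}
are therefore reached and then preserved. They imply $\dot q\ge-Cq^2$, so $\int q\,\dd t$ diverges on an infinite time interval.

Choose $\rho_0\in(0,\rho_\dagger/4)$. If $\eta>0$, then $g_\eta<g$, and we take $\delta_1,\rho_0$ so small that \eqref{K} implies $\cG\ge\gamma$ for $\rho\le\rho_0$. In that case $\rho\ge\rho_0$ is reached and preserved too. When $\rho\ge\rho_0$, $U$ is bounded and $\dot X\ge1-dX-C\delta_0$. Let $\cK$ be the compact set of all $(\rho,U)$ satisfying \eqref{K} and
\[
\rho_0\le\rho\le1,\qquad X\ge1/(2d),\qquad W\le W_2 .
\]
We have shown that, if $\eta>0$, a solution that stays in $\cN\setminus\cE$ eventually stays in $\cK$.

\begin{lemma}\label{lem-av}
Let $\cK'\subset\cK$ be compact. Let $\Psi(q,\rho,U)$ be continuous, and positive at all frozen equilibria in $\cK'$. There are $\gamma,C,q_1>0$ such that every solution with $(\rho,U)\in\cK'$ and $q\le q_1$ on $[t,t']$ satisfies
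\[
\int_t^{t'}q\Psi\ge\gamma\int_t^{t'}q-Cq(t').
\]
\end{lemma}
\begin{proof}
Choose $\gamma$ with $\Psi\ge2\gamma$ at these equilibria. It suffices to find $T$ and $q_1$ such that $\int q(\Psi-\gamma)\ge0$ on all such intervals of length $T$. Suppose there is a counterexample for $T=i$, $q_1=i^{-2}$ and every $i\in\mathbb N$. Along it $q$ is constant up to a factor $1+O(1/i)$. A weak limit of the normalised occupation measures is an invariant measure of the frozen system on $\cK'$, under which $\Psi$ has mean at most $\gamma$. This contradicts Lemma \ref{lem-frozen}.
\end{proof}

\begin{proposition}\label{phase3}
Let $\eta>\max(\eta_0,0)$. A solution that lies in $\cK$ during $[t,t']$ satisfies $q(t')\ge\gamma q(t)$ and $t'-t\le C/q(t)$. No positive solution stays in $\cN$ forever.
\end{proposition}
\begin{proof}
For each $\rho\in[\rho_0,1]$ there is a number $\vartheta$ such that $\cL+\vartheta\cG>0$ at all frozen equilibria with this $\rho$. For $\rho\le\bar\rho$ take $\vartheta$ large, since $\cG\ge G(\rho)>0$ at both equilibria. For $\bar\rho<\rho<1$ take $\vartheta=-\rho/(1-\rho)$ and use \eqref{LG}. For $\rho=1$ take $-\vartheta$ large.

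The condition is open in $\rho$ and convex in $\vartheta$, so a partition of unity provides a continuous choice $\vartheta(\rho)$. With $\Psi=\cL+\vartheta(\rho)\cG$, the function $q\Psi$ is the time derivative of $\log q+\int_{\rho_0}^\rho\vartheta(\varrho)\,\dd\varrho/\varrho$. Lemma \ref{lem-av} gives $q\ge\gamma q(t)e^{\gamma\tau}$, with the slow time $\tau$ counted from $t$. Hence $t'-t=\int\dd\tau/q\le C/q(t)$. So no solution stays in $\cN\setminus\cE$ forever, and in $\cE$ the coordinate $x$ grows exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-time}, parts {\rm(1)} and {\rm(2)}]
Take $\rho_2\ge\rho_\dagger/2$ close to $\rho_\dagger$. At time $t_2$ we have $q_2\to0$ and $U=U_-(\rho_2)+o(1)$. The branch $U_-$ is bounded on $[0,\rho_f]$, with $X_-\ge1/d$ and $Y_-\ge2/g_\eta$. So at this time $W\le W_1$ and $(\rho,U)\in\cK$, with $W_1$ and $\cK$ independent of $\rho_2$. In both $\cK$ and $\cE$ we have $\alpha+q^2\le Cx$. By \eqref{S5}, the solution cannot leave $\cN$ from these sets before $T_\delta$ if $\delta$ is small. Let $t_3$ be the minimum of $T_\delta$ and the first time from $t_2$ on at which it is in $\cE$.

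In case (Z) the solution stays in $\cK$ until $t_3$. Proposition \ref{phase3} gives $q\ge\gamma q_2$ on $[t_2,t_3]$ and
\begin{equation}\label{tZ}
t_3-t_2\le C/q_2 .
\end{equation}
In case (F), $\cG>0$ at all frozen equilibria in $\cK$. Count $\tau$ from $t_2$; for $\tau\le1$ we have $q\asymp q_2$. Lemma \ref{lem-av} with $\Psi=\cG$ gives $\log\rho\ge\log\rho_2+\gamma\tau-o(1)$. In particular $\rho\ge\rho_0$ is preserved also when $\eta=0$. From $\tau=C(\rho_f-\rho_2)$ on, the solution lies in $\cK'=\cK\cap\{\rho\ge2\rho_f-\rho_2\}$, which contains no frozen equilibrium. By Lemma \ref{lem-av} with $\Psi=0$, it stays there for slow time $o(1)$. Thus $q\asymp q_2$ on $[t_2,t_3]$ and
\begin{equation}\label{tF}
t_3-t_2\le\bigl(C(\rho_f-\rho_2)+o(1)\bigr)/q_2 .
\end{equation}

In both cases $x(t_3)\ge\gamma q_2^2$, so $T_\delta-t_3=O(\log(1/q_2))$ by Lemma \ref{lem-escape}. On $[t_3,T_\delta]$ we have $Q+q\le C\sqrt x$, and $x$ grows exponentially. So $\int(Q+q)$ is bounded, and by \eqref{S5} so is $\int|\ell|$. Since $\dot u\ge\ell u$, we get $M_a\ge u/2\ge\gamma q_2$ on $[t_2,T_\delta]$. Hence $\underline M\asymp M_2$. Together with Proposition \ref{phase2}, this proves (2) and the claim on $\underline M$ in (1). Note that $\lambda\ge1$ is equivalent to $\eta N\ge\D$.

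Let $\eta>0$ and $\rho_2\uparrow\rho_\dagger$. In case (F), $\Phi(\rho_2)$ has a positive limit. In case (Z), $\Phi(\rho_2)\to\infty$, because $G(\rho)\le C(\rho_1-\rho)$ and $L(\rho_1)>0$ by \eqref{LG}. By \eqref{tZ} and \eqref{tF}, $\limsup_{\e\to0}\e^{1/\lambda}(T_\delta-t_2)$ is finite and tends to $0$. This proves (1), with
\[
C_*=\frac1{C_\infty}\int_0^{\rho_\dagger}\frac{\dd\rho}{\rho\,G(\rho)\Phi(\rho)}<\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-arrive}
In case {\rm(F)}, $n(T_\delta)\to(\delta,0,0,0,0,N)$ as $\e\to0$. Any given neighbourhood of $p_{aB}$ is reached by time $T_\delta+O(1)$, and $x\ge\delta/2$ in between.
\end{lemma}
\begin{proof}
We have $n(t_3)\to p_B$. By Lemma \ref{lem-escape}(1), on $[t_3,T_\delta]$,
\[
\alpha+C_1q^2\le V_0e^{-\gamma(t-t_3)}\min\bigl(\delta,\,x(t_3)e^{C(t-t_3)}\bigr),
\]
which tends to $0$ uniformly. So does $\S_5-N$, by \eqref{S5}. The solution starting at $(\delta,0,0,0,0,N)$ tends to $p_{aB}$ with $x$ increasing. Now use continuous dependence on the initial condition.
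\end{proof}

\subsection{Phase 4: The neighbourhood of $p_{aB}$}
Put
\[
h=\frac{\bar n_a}{\bar n_a+N},\quad g_*=2f-D,\quad \phi=f\Bigl(1-\frac h2\Bigr),\quad \mu=g_*-\eta N-\frac{f(1+h)}2,\quad \rho_*=\sqrt{1-\frac\phi{g_*}} .
\]
Then \eqref{etastar} reads $\eta_*N\rho_*=f/2-D$. If $f>2D$, then $\rho_*^2>(f-D)/g_*>1/3>\bar\rho^2$, so
\begin{equation}\label{gap}
\eta_*N\bar\rho<f/2-D .
\end{equation}
We always have $\mu>0$. Indeed, $\eta N<f-D+\D$ and $D>\D$ give
\[
\mu>\frac f4\Bigl(1+\frac\D{f-D}\Bigr)-\D>\frac{f^2}{4(f-\D)}-\D\ge0 .
\]

\begin{proposition}\label{phase4}
Consider positive solutions in $\cX$.
\begin{enumerate}
\item If $f>2D$ and $\eta\le\eta_*$, a solution starting close enough to $p_{aB}$ stays close and converges to $p_{aB}$.
\item If $\eta>\eta_*$, there is a neighbourhood of $p_{aB}$ in which no solution stays forever.
\item If $f>2D$ and $\eta-\eta_*>0$ is small, a solution starting close enough to $p_{aB}$ converges to a positive fixed point.
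\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: rescaling.} The field is smooth near $p_{aB}$. For $\zeta=(x-\bar n_a,\S_5-N,y,z)$ we have
\[
\dot\zeta=\mathsf J\zeta+O(|\zeta|^2+|\zeta|q+q^2),\qquad -C(|\zeta|+q)q\le\dot q\le C(|\zeta|+q^2),
\]
where $\mathsf J$ is triangular with diagonal $(-c\bar n_a,-cN,-\mu,-g_*)$. Use a Lyapunov norm for $\mathsf J$ and take $C_3$ large. While $\|\zeta\|\ge C_3q^2$, both $\|\zeta\|$ and $\|\zeta\|/q^2$ decay exponentially, and $|\dot q|\le C\|\zeta\|$. So the solution enters $\{\|\zeta\|\le C_3q^2\}$ with $q\le C|n(0)-p_{aB}|$, and remains there while $q$ is small.

Write $\zeta=fNq^2\tilde U$ with $\tilde U=(\tilde X,\tilde S,\tilde Y,\tilde Z)$. We obtain a smooth system
\[
\dot q=q^2\tilde\cL,\qquad \dot\rho=q\,\tilde\cG,\qquad \dot{\tilde U}=\mathsf J\tilde U+\mathsf b(\rho)+O(q),
\]
in which, at $q=0$,
\begin{align*}
\dot{\tilde Y}&=2\rho+f(1+h)\tilde Z-\mu\tilde Y,& \dot{\tilde Z}&=1-g_*\tilde Z,\\
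\tilde\cG&=\tfrac{f\phi}2\bigl((1-\rho)\tilde Y-2\rho\tilde Z\bigr),& \tilde\cL&=\tfrac{f\phi}2(\tilde Y+2\tilde Z)-f(1+\rho).
\end{align*}

\emph{Step 2: the case $\eta\ne\eta_*$.} At $q=0$ and $\tilde U=-\mathsf J^{-1}\mathsf b(\rho)$,
\[
\tilde\cG=\frac{f\phi}{2\mu g_*}\bigl(f(1+h)+2\eta N\rho-2g_*\rho^2\bigr).
\]
This is positive at $\rho=0$ and equals $-f\phi/g_*$ at $\rho=1$. It has one simple zero $\rho_\infty\in(0,1)$, with $\partial_\eta\rho_\infty>0$. At $\rho=\rho_*$ the bracket equals $2N\rho_*(\eta-\eta_*)$. At $\rho=\rho_\infty$ we have $\tilde Y=2\rho\tilde Z/(1-\rho)$, and so
\begin{equation}\label{Linf}
\tilde\cL=f\,\frac{\rho_\infty^2-\rho_*^2}{1-\rho_\infty},
\end{equation}
which has the sign of $\eta-\eta_*$.

If $q$ is small, $\tilde U$ comes close to $-\mathsf J^{-1}\mathsf b(\rho)$ in bounded time. Then $\rho$ comes close to $\rho_\infty$ in bounded slow time, during which $q$ changes by a bounded factor. Both stay close while $q$ stays small. These statements are locally uniform in $\eta$. From then on $\dot q\le-\gamma q^2$ if $\eta<\eta_*$, and $\dot q\ge\gamma q^2$ if $\eta>\eta_*$. This proves (2), and (1) for $\eta<\eta_*$.

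\emph{Step 3: direction of the bifurcation.} Let $f>2D$, and let $(q,\eta)$ be close to $(0,\eta_*)$. By the implicit function theorem, solve $\dot{\tilde U}=0$ for $\tilde U=\tilde U_1(q,\rho)$, and then $\tilde\cG=0$ for $\rho=\varrho(q)$. Let $\Lambda(q,\eta)$ be the resulting value of $\tilde\cL$. By \eqref{Linf}, $\Lambda=0$ and $\partial_\eta\Lambda>0$ at $(0,\eta_*)$. So the zeros of $\Lambda$ form a smooth curve $\eta(q)$. For $q>0$ they are positive fixed points with $\zeta=O(q^2)$.

At these points $s_A=D-f/2+O(q^2)$ by \eqref{s}. The second equations of \eqref{F1} and \eqref{F2} become
\[
\eta w\rho=(f/2-D)(1+2q)+O(q^2),\qquad 2g_*\rho^2=f(1+h)+2\eta w\rho+O(q^2).
\]
Hence $\rho^2=\rho_*^2+(f-2D)q/g_*+O(q^2)$. With $w=N(1-2(1+\rho)q)+O(q^2)$ this gives
\[
\frac{\eta'(0)}{\eta_*}=4+2\rho_*-\frac{f-2D}{2(f-D)+fh}>0 .
\]
Therefore $\partial_q\Lambda(0,\eta_*)<0$.

\emph{Step 4: convergence for $\eta$ close to $\eta_*$.} Let $\nu=\|\tilde U-\tilde U_1\|$ and $\chi=|\rho-\varrho(q)|$. By Step 2 we may assume that $q,\nu,\chi$ are small. Then $\dot q=q^2(\Lambda+O(\chi+\nu))$, and
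\begin{gather*}
\dot\nu\le-\gamma\nu+C(q\chi+q^2|\Lambda|),\qquad \dot\chi\le-\gamma q\chi+C(q\nu+q^2|\Lambda|),\\
\tfrac{\dd}{\dd t}|\Lambda|\le-\gamma q^2|\Lambda|+Cq^2(\chi+\nu).
\end{gather*}
Choose $A_1$ large and then $A_2$ large. For small $q$,
\[
\tfrac{\dd}{\dd t}\bigl(\nu+A_1\chi+A_2|\Lambda|\bigr)\le-\gamma\bigl(\nu+q\chi+q^2|\Lambda|\bigr).
\]
Since $q\le C(|\Lambda|+|\eta-\eta_*|)$, the solution stays in the region where these estimates hold. The right-hand side is integrable, so $(q,\rho,\tilde U)$ has finite variation and converges. If $\lim q>0$, the limit is a positive fixed point and a zero of $\Lambda$. For $\eta=\eta_*$ there is no such zero, so $q\to0$. For $\eta>\eta_*$, if $q\to0$, then eventually $\Lambda>0$ and $\dot q/q\ge-Cq(\chi+\nu)$. This lower bound is integrable, which contradicts $q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fate}{\rm(ii)} and of the last sentences of Theorems \ref{thm-fate} and \ref{thm-time}]
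The inequality $\eta_0\le\eta_*$ implies $f>2D$. By \eqref{gap} and Lemma \ref{lem-sign}(3), case (F) holds for all $\eta>\eta_0$ up to a value strictly larger than $\eta_*$. Combine Lemma \ref{lem-arrive} with Proposition \ref{phase4}(1) and (3).
\end{proof}

\subsection{Coexistence of the six genotypes}
We use the following result. Let a continuous semiflow act on a compact convex set $\cX\subset\R^n$. Let $\cX_0$ be convex, relatively open and dense in $\cX$, and let $\cX_0$ and $\partial=\cX\setminus\cX_0$ be forward invariant. Suppose that each orbit in $\partial$ converges to one of finitely many fixed points, and that these points
\begin{enumerate}
\item[(a)] are isolated invariant sets in $\cX$,
\item[(b)] are not joined in a cycle by non-constant orbits in $\partial$,
\item[(c)] attract no orbit of $\cX_0$.
\end{enumerate}
Then there is $\gamma>0$ with $\liminf_{t\to\infty}\operatorname{dist}(n(t),\partial)\ge\gamma$ for all orbits in $\cX_0$ \cite[Theorem 4.1]{HW}, and $\cX_0$ contains a fixed point \cite{Zhao,MZ}.

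\begin{proof}[Proof of Theorem \ref{thm-fate}{\rm(iii)}]
Here $\eta>0$, since $\eta_0>0$ if $f<2d$ and $\eta_*>0$ otherwise. Each of the four fixed points in Lemma \ref{lem-boundary} has a neighbourhood in which no positive solution stays forever. For $p_B$ and $p_{aB}$ this is Proposition \ref{phase3} and Proposition \ref{phase4}(2). Near $p_A$ we have $\dot\beta\ge\D\beta/2$. Near $p_a$,
\[
\dot\alpha\ge\Bigl(\frac{fx}{2\S_3}+\frac{fx}{2\S_6}-D-c\S_6\Bigr)\alpha\ge\frac\D2\alpha .
\]
This gives (c). Together with Lemma \ref{lem-boundary} it gives (a), and that lemma also gives (b). So all limit sets of orbits in $\cX_0$ lie in one compact subset of $\cX_0$. Being invariant, they lie in its image under the time-one map, which is a compact subset of $(0,\infty)^6$. This applies in particular to the fixed point in $\cX_0$.
\end{proof}

\subsection{Coexistence without convergence}

\begin{proof}[Proof of Theorem \ref{thm-osc}]
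Take $c=1$, $f=2$, $D=1+\kappa\D/2$ and $\eta=\D^{3/2}\tilde\eta$, with $3\le\kappa\le5$, $0<\tilde\eta\le10$ and $\D$ small. Then \eqref{par} holds, $\eta_*<0$, and $N=1-(\kappa/2-1)\D$.

\emph{Step 1: the positive fixed points.} At such a point, \eqref{F1} gives $|s_A|+|s_B|\le C\eta\rho$. By \eqref{s}, $1-\S_5\ge s_B$, and hence $-s_a\ge\D/2$. The last equation of \eqref{F1} yields $\xi\le x/\alpha\le C\sqrt\D\,\rho$. By \eqref{F2}, then, $\rho\le C\sqrt\D$ and $\xi\le C\D$. Thus $s_A,s_B=O(\D^2)$, and \eqref{s} gives
\[
\S_5=N+O(\D),\qquad \xi(1-\S_3)=\D+O(\D^2).
\]
It follows that $\S_3\le1-\gamma$ and $\xi\asymp\D$, and by \eqref{F2} that $\rho\asymp\sqrt\D$. Substitute
\[
\alpha=p^2,\quad v=2p\tilde v,\quad \S_5=N+\D\tilde\S,\quad \xi=\D\tilde\xi,\quad \rho=\sqrt\D\,\tilde\rho,
\]
where $0<p\le p_0$ for a fixed $p_0<1$. Divide the five equations of Lemma \ref{lem-fixed} by $\D,\D,\D^2\alpha,\alpha,\D$, respectively. They become smooth in the new variables and $\sqrt\D$, also at $p=0$. At $\D=0$ they are equivalent to
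\begin{gather*}
(1-p^2)\tilde\xi=1,\qquad \tilde\S=-p^4\tilde\xi,\qquad 2\tilde\rho^2=(1+p^2)\tilde\xi,\qquad (p+\tilde v)^2=1,\\
\tilde\eta\tilde\rho\,(1-p^2-2p\tilde v)=\bigl(1+(1-p^2)(\kappa/2-1-\tilde\S)\bigr)\tilde\xi .
\end{gather*}
For given $p$ this system is triangular and non-degenerate in $(\tilde\xi,\tilde\S,\tilde\rho,\tilde v,\tilde\eta)$. Its only solution with $\tilde\rho,\tilde v\ge0$ has
\[
\tilde\eta=\sqrt{\frac2{1-p^4}}\,\Bigl(\frac{p^2+p^4}{(1-p)^2}+\frac\kappa2\,\frac{1+p}{1-p}\Bigr),
\]
which has positive derivative on $[0,p_0]$. By the implicit function theorem, for small $\D$ all positive fixed points lie on one smooth curve, parametrised by $p$, along which $\dd\tilde\eta/\dd p\ge\gamma$. Conversely, the points of the curve with $p>0$ are positive fixed points.

Along the curve $q\asymp p$, and $\tilde\S=O(p^2)$ by the first equation of \eqref{F1}. So the curve extends smoothly to $p=0$ in the coordinates $(q,\rho,U)$. Its end point is a frozen equilibrium with $\cG=\cL=0$, and \eqref{LG} gives $\rho=\bar\rho$ there. As $\D\to0$ its coordinate $X$ stays bounded, whereas $X_+\ge\sqrt{a_0/a_2}\to\infty$. Hence the end point is $U_-(\bar\rho)$, with $\bar\rho<\rho_f$. Let $\sigma_1$ be the value of $\sigma$ at $p=0$. Then $H(\bar\rho,\sigma_1)=0$. For $\sigma$ slightly larger than $\sigma_1$ there is exactly one positive fixed point. For fixed $\D$ it has $q\asymp\sigma-\sigma_1$.

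\emph{Step 2: choice of parameters.} By \eqref{H},
\[
\D^{-3/2}H=4\tilde\rho^3-(2+\kappa)\tilde\rho+\tilde\eta+O(\sqrt\D),
\]
in $C^2$ on bounded sets of $(\tilde\rho,\tilde\eta)$. In particular $\partial_\rho H(\bar\rho,\sigma_1)=\D(4-\kappa+O(\sqrt\D))$. Fix a small $\D$; constants may now depend on $\D$, but not on $\kappa$. By continuity we can choose $\kappa$ so that this derivative equals a prescribed small $\vartheta>0$. Set $\sigma=\sigma_1+\vartheta^{3/2}$. For $0\le\rho\le\bar\rho$ and small $\vartheta$,
\[
H(\rho,\sigma)\ge\gamma\vartheta^{3/2}-\vartheta(\bar\rho-\rho)+\gamma(\bar\rho-\rho)^2>0 .
\]
Hence $\eta>\eta_0$, and we are in case (iii). Since $G$ is locally a smooth positive multiple of $H$, we also have $G'(\bar\rho)\ge\gamma\vartheta$.

\emph{Step 3: instability.} The positive fixed point has $q\asymp\vartheta^{3/2}$. The Jacobian of \eqref{blow} there is within $O(q)$ of the Jacobian at $(0,\bar\rho,U_-(\bar\rho))$. The latter has four stable eigenvalues and a two-dimensional kernel. The kernel is a graph over the $(q,\rho)$-plane, with slope $U_-'(\bar\rho)$ in the direction of $\rho$. So the Jacobian at the fixed point has an invariant plane that is $O(q)$-close to this graph.

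Because $\cL=\cG=0$ at the fixed point, the first two rows of its Jacobian are $q^2\nabla\cL$ and $q\rho\nabla\cG$. The trace on the invariant plane is therefore
\[
q\bar\rho\,\bigl(\partial_\rho\cG+\partial_U\cG\cdot U_-'(\bar\rho)\bigr)+O(q^2)=q\bar\rho\,G'(\bar\rho)+O(q^2)>0 .
\]
Thus some eigenvalue has positive real part. By the centre-stable manifold theorem, all orbits that remain near the fixed point lie in a $C^1$ submanifold of positive codimension. The positive points attracted to it lie in countably many preimages of this submanifold under the flow, and so form a null set. By Theorem \ref{thm-fate}(iii) no other limit is possible.
\end{proof}

\section{Discussion}\label{sec-disc}

The two thresholds describe different mechanisms. The condition $\eta>\eta_0$ says that $a$ gains enough on $A$ while both are rare in a $BB$ population. The condition $\eta\le\eta_*$ says that $A$ cannot persist once $aa$ and $BB$ are both established. The parameter $\eta$ matters more than the exponents in \cite{BCN} suggest: for $f\ge2(D+\D)$, any $\eta>0$ turns an exponentially long wait into a polynomial one.

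Theorem \ref{thm-fate} identifies the surviving genotypes for all parameters, but it does not describe the attractor throughout case (iii). We prove convergence just above $\eta_*$ when $\eta_0\le\eta_*$, and Theorem \ref{thm-osc} shows that convergence can fail elsewhere. That example has $f$ slightly below $2D$. For large $f$ the simulations in \cite{BCN} suggest convergence to a positive fixed point beyond the threshold, and we do not prove this for $\eta_{**}\le\eta<c$.

\end{document}
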